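# A sum-of-squares proof of the Fournais–Helffer expansion for the magnetic Neumann Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fournais and Helffer obtained a complete semiclassical expansion of the low eigenvalues of the magnetic Neumann Laplacian on a planar domain whose curvature has a unique non-degenerate maximum. We give a short, self-contained proof. Near the boundary, the energy above the de Gennes threshold is *exactly* a sum of two squares plus a bounded potential proportional to the curvature. The sharp lower bound then follows from the Cauchy–Schwarz inequality and the min–max principle. We use no Agmon estimates, no frequency localization, no pseudodifferential calculus and no earlier eigenvalue asymptotics.

## 1. Introduction

### 1.1 The theorem

Let $\Omega\subset\mathbb R^2$ be a bounded domain with $C^\infty$ boundary, not necessarily simply connected. Let $\kappa$ be the curvature of $\partial\Omega$ as a function of arc length, positive for a disc. Put $A(z)=\frac12(-z_2,z_1)$. Let $\mathcal H$ be the self-adjoint operator with quadratic form
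$$\int_\Omega|(-ih\nabla-A)\Phi|^2\,dz,\qquad \Phi\in H^1(\Omega),$$
and let $\mu^{(1)}(h)\le\mu^{(2)}(h)\le\cdots$ be its eigenvalues.

The lowest Neumann eigenvalue of $-\partial_\tau^2+(\tau+\xi)^2$ on $L^2(\mathbb R_+)$ attains its minimum $\Theta_0$ over $\xi\in\mathbb R$ at a unique point $\xi_0$ [DH]. Let $u$ be the positive normalized ground state for $\xi=\xi_0$. It decays rapidly with all its derivatives. Put $C_1=u(0)^2/3$.

**Theorem** (Fournais–Helffer [FH, Theorem 1.1]). *Suppose that $\kappa$ attains its maximum $k_{\max}$ at exactly one point, and that $k_2=-\kappa''>0$ there. Put*
$$e_n=(2n-1)\,C_1\Theta_0^{1/4}\sqrt{3k_2/2}.$$
*For every $n\ge1$ there are real numbers $\zeta_0^{(n)},\zeta_1^{(n)},\dots$, computable recursively, such that for every $J\ge0$, as $h\to0$,*
$$\mu^{(n)}(h)=\Theta_0h-C_1k_{\max}h^{3/2}+e_nh^{7/4}+h^{15/8}\sum_{0\le j<J}\zeta_j^{(n)}h^{j/8}+O(h^{(15+J)/8}).$$

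### 1.2 Previous proofs

Bernoff and Sternberg [BS] derived the first three terms formally for $n=1$. Helffer and Morame [HM] proved the first two.

The difficulty in the theorem is the lower bound at order $h^{7/4}$. The proof in [FH] uses normal Agmon estimates, the asymptotics for the disc [BPT], tangential Agmon estimates, localization in the tangential frequency by iterated pseudodifferential commutator bounds, and a Grushin problem.

Later work offers two other routes.

* Microlocal dimensional reduction was used by Bonnaillie-Noël, Hérau and Raymond [BHR2], and by Fahs, Le Treust, Raymond and Vũ Ngọc [FLRV]. It also reaches tunneling and higher energies, and it recovers the first three terms [FLRV, Corollary 1.14]. It relies on exponential localization and on pseudodifferential operators with operator-valued symbols.
* Assaad, Helffer and Kachmar [AHK] gave a variational proof of the analogous three-term expansion for magnetic steps. They turn eigenfunctions into trial states for a harmonic oscillator, as we do. For this they need Agmon estimates and sharp bounds on tangential derivatives, obtained by a method they describe as "simple, but lengthy and quite technical".

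### 1.3 What is new

The new ingredient is the exact identity of Lemma 2, together with the lower bound it yields in Section 4. The identity holds for arbitrary functions in a collar of fixed width, and it replaces all the localization machinery listed above. The only cutoffs we use are independent of $h$.

The starting point is an idea of Correggi and Rougerie [CR] in nonlinear surface superconductivity: factor out the one-dimensional profile, and integrate the current term by parts. In the notation of Section 2, the linear analogues of their potential function and positive cost function are $-gu^2$ and $(1-g)u^2$. We add two observations, which to my knowledge have not been used for this problem.

1. Completing the square leaves the weight $(1-g^2)u^2$ on the tangential derivative. Its integral is exactly the kinetic coefficient of the effective oscillator, so nothing is lost at order $h^{7/4}$.
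2. The same half-plane multipliers work on a curved boundary. They produce one bounded potential and no error term.

The quasimodes of Section 5 are those of standard perturbation theory, as in [BS, FH]. We construct them in full. Apart from the definitions above, we use only textbook facts: the spectral theorem, min–max, elliptic regularity, the IMS localization formula and the spectrum of the harmonic oscillator.

### 1.4 Reduction to two propositions

Throughout, $D=-i\partial$, $h$ is small, and $C$ denotes constants independent of $h$. Set
$$\varepsilon=h^{1/8},\qquad \delta=h^{1/2}=\varepsilon^4,\qquad \mathcal L=h^{-1}\mathcal H-\Theta_0+C_1k_{\max}\delta .$$
Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $\mathcal L$.

**Proposition A.** *For every $n$, $\ \liminf_{h\to0}\varepsilon^{-6}\lambda_n\ge e_n$.*

**Proposition B.** *For every $n$ there are recursively computable real numbers $\zeta_j=\zeta_j^{(n)}$ such that, for every $J\ge0$,*
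$$\operatorname{dist}(\Lambda_J,\operatorname{spec}\mathcal L)=O(\varepsilon^{7+J}),\qquad\text{where}\quad\Lambda_J=e_n\varepsilon^6+\sum_{0\le j<J}\zeta_j\varepsilon^{7+j}.$$

*Proof of the theorem.* Proposition B gives eigenvalues $e_k\varepsilon^6+O(\varepsilon^7)$ for $k=1,\dots,n$, and these are distinct for small $h$. Hence $\limsup\varepsilon^{-6}\lambda_n\le e_n$. With Proposition A, this shows that $\varepsilon^{-6}\lambda_n\to e_n$ for every $n$.

The numbers $e_n$ are spaced by $2e_1$. So for small $h$, the only eigenvalue within $e_1\varepsilon^6$ of $e_n\varepsilon^6$ is $\lambda_n$. Proposition B now gives $\lambda_n=\Lambda_J+O(\varepsilon^{7+J})$, which is the theorem. ∎

## 2. The half-line profile

In this section integrals are over $\tau\in(0,\infty)$. Write
$$x=\tau+\xi_0,\qquad V=x^2-\Theta_0,$$
so that $u''=Vu$ and $u'(0)=0$.

The function $\xi\mapsto\int\big(u'^2+(\tau+\xi)^2u^2\big)$ is minimal at $\xi_0$. Hence $\int xu^2=0$, and in particular $\xi_0<0$. Integrating $(u'^2-Vu^2)'=-2xu^2$ then gives $V(0)=0$. At $\xi=0$, which is not the minimizer, the lowest eigenvalue is $1$. Thus
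$$\xi_0=-\sqrt{\Theta_0},\qquad V=2\tau x-\tau^2,\qquad \beta:=1-\Theta_0>0 .$$

Define
$$w=-u'/u,\qquad g=w',\qquad W=w-xg,\qquad y=w-x .$$
The equation for $u$ gives
$$g=w^2-V=y^2+2xy+\Theta_0,\qquad g'=2wg-2x,\qquad w(0)=g(0)=W(0)=0. \tag{1}$$
Since $(u^2)'=-2wu^2$, it follows that
$$(gu^2)'=-2xu^2,\qquad (yu^2)'=-(y^2+\beta)u^2,\qquad \big((1-g)u^2\big)'=-2yu^2. \tag{2}$$

**Lemma 1.**

(a) *We have $0\le g<1$, $y>0$ and $y^2\le1-g^2$. The function $W$ is bounded.*

(b) *With $m:=\int(1-g^2)u^2$,*
$$m=\int(u+2xu')u=3C_1\sqrt{\Theta_0},\qquad \int Wu^2=-\int(u'+xVu)u=C_1 .$$

*Proof.* (a) The functions $gu^2=u'^2-Vu^2$ and $yu^2=-uu'-xu^2$ tend to $0$ at infinity. We use the three formulas in (2) in turn.

The function $gu^2$ starts at $0$, increases, and then decreases to $0$, so $g\ge0$. The function $yu^2$ decreases strictly to $0$, so $y>0$. Hence $(1-g)u^2$ decreases strictly to $0$, so $g<1$.

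Now $y'=g-1<0$, so $y^2\le y(0)^2=\Theta_0$. Consequently, in
$$(y^2u^2)'=-(1-g+y^2+\beta)\,yu^2$$
the factor in parentheses lies in $[\beta,2]$. Integrate from $\tau$ to $\infty$ and compare with the last formula in (2). This gives
$$\tfrac\beta2(1-g)\le y^2\le1-g\le 1-g^2 .$$
By (1), $xy$ is bounded. Hence so are $|x|(1-g)\le\frac2\beta|x|y^2$ and $W=y+x(1-g)$.

(b) By (2) and integration by parts,
$$\int g^2u^2=\int w'\,gu^2=2\int xwu^2=-2\int xuu'=1+\xi_0u(0)^2 .$$
This gives both formulas for $m$. Next, (1) and (2) give
$$(Vgu^2)'=2x(g-V)u^2,\qquad \big((xw-Vg-1)u^2\big)'=3Wu^2 .$$
The second formula yields $3\int Wu^2=u(0)^2$. The first yields $\int xVu^2=\int xgu^2$, and so $\int(u'+xVu)u=\int(xg-w)u^2=-C_1$. ∎

By (b), the harmonic oscillator
$$K=mD_\sigma^2+\tfrac12C_1k_2\sigma^2\quad\text{on }L^2(\mathbb R)$$
has the simple eigenvalues $(2n-1)\sqrt{mC_1k_2/2}=e_n$.

## 3. The identity

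Let $s$ be arc length on $\partial\Omega$, oriented with $\Omega$ on the left, and let $s=0$ be the point of maximal curvature. Let $t$ be the distance to $\partial\Omega$. Fix $t_0>0$ so small that $(s,t)$ are smooth coordinates on the collar $\{t\le t_0\}$ and $t_0|\kappa|\le\frac12$.

In the collar the metric is $(1-t\kappa)^2ds^2+dt^2$. Viewing $A$ as a one-form, we have $dA=(1-t\kappa)\,ds\wedge dt$. Each component of the collar is an annulus, so
$$A=\big(c-t+\tfrac12\kappa t^2\big)\,ds+d\varphi$$
with $c$ locally constant and $\varphi$ smooth and real.

Let $\Phi\in C^\infty(\overline\Omega)$ be supported in $\{t<t_0\}$. We *represent* it by
$$\psi(s,\tau)=\delta^{1/2}\,(e^{-i\varphi/h}\Phi)(s,\delta\tau),$$
extended by zero to $\partial\Omega\times[0,\infty)$. With $\alpha=c/h+\xi_0/\delta$, put
$$a=1-\delta\kappa\tau,\qquad p=\delta(D_s-\alpha),\qquad X=a^{-1}\big(p+x-\tfrac12\delta\kappa\tau^2\big).$$
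For $\tau\ge t_0/\delta$, where $\psi$ vanishes, we redefine $a=1$. Then $\frac12\le a\le\frac32$ and $|a-1|\le C\delta\tau$ everywhere.

Double integrals, and norms of functions of $(s,\tau)$, refer to $ds\,d\tau$. We write $\psi'=\partial_\tau\psi$. The change of variables gives
$$\|\Phi\|^2=\iint|\psi|^2a,\qquad h^{-1}\|(-ih\nabla-A)\Phi\|^2=\iint\big(|\psi'|^2+|X\psi|^2\big)a . \tag{3}$$
Finally, set
$$N=\partial_\tau+w,\qquad Z=X-x=a^{-1}\big(p+\tfrac12\delta\kappa V\big). \tag{4}$$
Note that $Nu=0$.

**Lemma 2 (sum of squares).** *For every such $\psi$,*
$$\iint\big(|\psi'|^2+|X\psi|^2-\Theta_0|\psi|^2\big)a=S-\delta\iint\kappa W|\psi|^2,$$
*where*
$$S=\iint\Big(|N\psi+gZ\psi|^2+(1-g^2)|Z\psi|^2\Big)a .$$

*Proof.* Consider
$$Y(\tau)=\int_{\partial\Omega}\Big(g\operatorname{Re}(\bar\psi X\psi)+W|\psi|^2\Big)a\,ds .$$
It vanishes for large $\tau$. It also vanishes at $\tau=0$, because $g(0)=W(0)=0$. Hence $\int_0^\infty Y'=0$.

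For fixed $\tau$, the operator $aX$ is symmetric in $L^2(ds)$. In the collar, $[\partial_\tau,aX]=a$ and $\partial_\tau a=-\delta\kappa$. Therefore
$$Y'=\int_{\partial\Omega}E\,a\,ds-\delta\int_{\partial\Omega}\kappa W|\psi|^2ds,$$
where
$$E=2g\operatorname{Re}(\overline{\psi'}X\psi)+g'\operatorname{Re}(\bar\psi X\psi)+2W\operatorname{Re}(\bar\psi\psi')+(g+W')|\psi|^2 .$$
It follows that $\iint Ea=\delta\iint\kappa W|\psi|^2$.

On the other hand, (1) and $W'=-xg'$ give
$$2gW-2x(1-g^2)=g',\qquad W^2+x^2(1-g^2)=w^2-2xwg+x^2=g+W'-\Theta_0 .$$
Expanding the squares, we obtain the pointwise identity
$$|\psi'+gX\psi+W\psi|^2+(1-g^2)|X\psi-x\psi|^2=|\psi'|^2+|X\psi|^2-\Theta_0|\psi|^2+E .$$
Here $\psi'+gX\psi+W\psi=N\psi+gZ\psi$. Multiply by $a$ and integrate. ∎

The sum of squares in $S$ equals $|N\psi|^2+|Z\psi|^2+2g\operatorname{Re}(\overline{N\psi}\,Z\psi)$, which is symmetric in $N\psi$ and $Z\psi$. So we have both
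$$S\ge\iint(1-g^2)|Z\psi|^2a\qquad\text{and}\qquad S\ge\iint(1-g^2)|N\psi|^2a . \tag{5}$$

## 4. The lower bound

Define
$$(\Pi\psi)(s)=\frac1m\int_0^\infty(1-g^2)\,u\,\psi(s,\tau)\,d\tau .$$
The map $\Pi$ is bounded from $L^2(ds\,d\tau)$ to $L^2(ds)$ and commutes with $p$. It satisfies $\Pi(fu)=f$ for every function $f$ of $s$.

**Lemma 3.** *Let $\psi$ be as in Section 3, with $\iint|\psi|^2a\le1$, and let $f=\Pi\psi$. Then, with $C$ independent of $\psi$,*
$$\Big|\iint|\psi|^2a-\|f\|^2\Big|+\Big|\iint\kappa W|\psi|^2-C_1\int\kappa|f|^2ds\Big|\le C(\sqrt S+\delta), \tag{6}$$
$$\sqrt m\,\|pf\|\le(1+C\delta)\sqrt S+C\delta . \tag{7}$$

*Proof.* Note first that $\|\psi\|+\|f\|\le C$.

Let $r=\psi-\psi(s,0)\,u/u(0)$. Then $r(s,0)=0$ and $Nr=N\psi$. By (2), $y'-2wy=-(y^2+\beta)$, so
$$\partial_\tau\big(y|r|^2\big)=-(y^2+\beta)|r|^2+2y\operatorname{Re}(\bar r\,N\psi).$$
The left side has integral zero. Hence $\beta\|r\|^2\le2\|r\|\,\|yN\psi\|$. Since $y^2\le1-g^2$, the second bound in (5) gives $\|r\|\le C\sqrt S$. As $\psi-fu=r-(\Pi r)u$, we conclude that
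$$\|\psi-fu\|\le C\sqrt S .$$

The functions $a$ and $\kappa W$ are bounded. We may therefore replace $\psi$ by $fu$ in both double integrals of (6), at a cost of $C\sqrt S$. Then (6) follows from $\int au^2d\tau=1+O(\delta)$ and $\int Wu^2d\tau=C_1$.

For (7), use $p\psi=aZ\psi-\frac12\delta\kappa V\psi$ to write
$$m\,pf=\int(1-g^2)\,u\,(Z\psi)\,a\,d\tau-\tfrac12\delta\kappa\int(1-g^2)\,Vu\,\psi\,d\tau .$$
We have $\int(1-g^2)u^2a\,d\tau\le m+C\delta$. By Cauchy–Schwarz and the first bound in (5), the first term has $L^2(ds)$ norm at most $(m+C\delta)^{1/2}\sqrt S$. The second has norm at most $C\delta$, because $Vu\in L^2$. ∎

**Proof of Proposition A.** It suffices to consider those $h$ for which $\lambda_n\le e_n\varepsilon^6$. Let $q$ be the quadratic form of $\mathcal L$, and let $\Phi$ be any unit vector in the span of the first $n$ eigenfunctions. Then $\Phi\in C^\infty(\overline\Omega)$ and $q(\Phi)\le\lambda_n$. All estimates below are uniform in $\Phi$.

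*Step 1: from $\Omega$ to $\partial\Omega$.* Fix smooth real functions with $\chi_0^2+\chi_1^2=1$, where $\chi_1$ is supported in $\{t<t_0\}$ and equals $1$ near $\partial\Omega$. The IMS formula reads
$$q(\chi_0\Phi)+q(\chi_1\Phi)=q(\Phi)+h\int_\Omega\big(|\nabla\chi_0|^2+|\nabla\chi_1|^2\big)|\Phi|^2\le\lambda_n+C\delta^2 .$$
The two components of $-ih\nabla-A$ have commutator $ih$, so $\|(-ih\nabla-A)\phi\|^2\ge h\|\phi\|^2$ for $\phi\in C_c^\infty(\Omega)$. Hence $q(\chi_0\Phi)\ge\frac\beta2\|\chi_0\Phi\|^2$.

Let $\psi$ represent $\chi_1\Phi$, let $f=\Pi\psi$, and put $U=C_1(k_{\max}-\kappa)\ge0$. Applying (3), Lemma 2 and (6) to $q(\chi_1\Phi)$, we obtain
$$\tfrac\beta2\|\chi_0\Phi\|^2+S+\delta\int U|f|^2ds\le\lambda_n+C\delta\sqrt S+C\delta^2 . \tag{8}$$
Since $C\delta\sqrt S\le\frac12S+\frac12C^2\delta^2$, each of the three nonnegative terms on the left is $O(\varepsilon^6)$. In particular $\delta\sqrt S=O(\varepsilon^7)$, and (7) gives $m\|pf\|^2\le S+C\varepsilon^7$. Now (6) and (8) yield
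$$\|f\|^2=1+O(\varepsilon^3),\qquad m\|pf\|^2+\delta\int U|f|^2ds\le\lambda_n+C\varepsilon^7 . \tag{9}$$

*Step 2: from $\partial\Omega$ to the oscillator.* Fix $\theta\in(0,1)$. Constants may now depend on $\theta$. Choose a short open arc $I$ around $s=0$ on which $U\ge\frac12\theta^2C_1k_2s^2$. Choose smooth real functions on $\partial\Omega$ with $\eta_0^2+\eta_1^2=1$, where $\eta_1$ is supported in $I$ and equals $1$ near $0$. Put
$$F=e^{-i\alpha s}\eta_1f\in C_c^\infty(\mathbb R).$$

The maximum of $\kappa$ is unique, so $U$ has a positive lower bound on $\operatorname{supp}\eta_0$. Thus (9) gives $\|\eta_0f\|^2=O(\varepsilon^2)$. The one-dimensional IMS formula gives $\delta^2\|F'\|^2=\|p(\eta_1f)\|^2\le\|pf\|^2+C\delta^2$. Therefore
$$\|F\|^2=1+O(\varepsilon^2),\qquad \int_{\mathbb R}\Big(m\delta^2|F'|^2+\tfrac12\theta^2\delta\, C_1k_2s^2|F|^2\Big)ds\le\lambda_n+C\varepsilon^7 .$$

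The map $\Phi\mapsto F$ is linear, and it is injective by the first estimate. Its range therefore has dimension $n$. The oscillator in the second estimate has $n$-th eigenvalue $\theta e_n\delta^{3/2}=\theta e_n\varepsilon^6$. By min–max,
$$\theta e_n\varepsilon^6(1-C\varepsilon^2)\le\lambda_n+C\varepsilon^7 .$$
Divide by $\varepsilon^6$, let $h\to0$, and then let $\theta\to1$. ∎

## 5. Quasimodes

This section proves Proposition B.

### 5.1 Expansion of the operator

Near $s=0$, write $\psi=\varepsilon^{-1/2}e^{i\alpha s}\Psi(\sigma,\tau)$ with $\sigma=s/\varepsilon$. By (3), $h^{-1}\mathcal H$ acts on $\psi$ as $-a^{-1}\partial_\tau a\,\partial_\tau+X^2$, with boundary condition $\psi'(s,0)=0$. Since $X=x+Z$, the operator $\mathcal L$ acts on $\Psi$ as
$$L=-\partial_\tau^2+V+\varepsilon^4\kappa a^{-1}\partial_\tau+2xZ+Z^2+C_1k_{\max}\varepsilon^4,$$
where now
$$\kappa=\kappa(\varepsilon\sigma),\qquad a=1-\varepsilon^4\tau\kappa,\qquad Z=a^{-1}\big(\varepsilon^3D_\sigma+\tfrac12\varepsilon^4\kappa V\big).$$

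Taylor expansion in $\varepsilon$ gives a formal series $\sum_j\varepsilon^jL_j$ of differential operators with polynomial coefficients. Put $M=\partial_\tau+xV$. Since $\kappa=k_{\max}-\frac12k_2\varepsilon^2\sigma^2+\cdots$, we find $L_1=L_2=L_5=0$ and
$$L_0=-\partial_\tau^2+V,\qquad L_3=2xD_\sigma,\qquad L_4=k_{\max}(M+C_1),\qquad L_6=D_\sigma^2-\tfrac12k_2\sigma^2M .$$

### 5.2 Inverting $L_0$

Let $\mathcal G$ be the space of finite linear combinations of eigenfunctions of $K$, that is, polynomials times a fixed Gaussian. Let $\mathcal P$ be the algebra of smooth functions on $[0,\infty)$ whose derivatives of every order $\ge0$ grow at most polynomially. We have $w\in\mathcal P$, because $w-x$ is bounded and $w'=w^2-V$.

Let $\mathcal E$ be the span of the products $f(\sigma)v(\tau)u(\tau)$ with $f\in\mathcal G$ and $v\in\mathcal P$. Its elements decay rapidly with all their derivatives. Every $L_j$ preserves $\mathcal E$, since $u'=-wu$. Let $\mathcal E_0$ be the subspace defined by $\partial_\tau\Psi(\sigma,0)=0$. For $R\in\mathcal E$, put
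$$\langle R\rangle=\int_0^\infty Ru\,d\tau\in\mathcal G .$$

**Lemma 4.** *For every $R\in\mathcal E$ there is an explicit $GR\in\mathcal E_0$ with $L_0GR=R-\langle R\rangle u$.*

*Proof.* It suffices to treat $R=fvu$. Subtracting a constant from $v$ does not change $R-\langle R\rangle u$, so we may assume that $\int vu^2=0$. Put
$$b(\tau)=u(\tau)^{-2}\int_\tau^\infty vu^2,\qquad GR=fu\int_0^\tau b .$$
Then $L_0GR=-fu^{-1}(u^2b)'=R$. The boundary condition holds because $b(0)=0$.

Since $w\ge x$, we have $u(\tau+\rho)^2\le e^{-\rho^2-2\xi_0\rho}u(\tau)^2$ for $\rho\ge0$. So $b$ grows at most polynomially. The equation $b'=2wb-v$ then shows that $b\in\mathcal P$, and hence $GR\in\mathcal E_0$. ∎

### 5.3 The recursion

In this subsection, $O(\varepsilon^k)$ denotes a formal power series with coefficients in $\mathcal E$ that is divisible by $\varepsilon^k$.

Differentiating $u''=Vu$ gives $L_0u'=-2xu$. The function $u'$ satisfies the Neumann condition, because $u''(0)=V(0)u(0)=0$. For $f\in\mathcal G$, put
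$$Bf=L_6(fu)+L_3\big((D_\sigma f)u'\big)=(D_\sigma^2f)(u+2xu')-\tfrac12k_2\sigma^2f\,Mu .$$
Lemma 1(b) gives $\langle L_4(fu)\rangle=0$ and $\langle Bf\rangle=Kf$. Hence
$$Tf:=fu+\varepsilon^3(D_\sigma f)u'-\varepsilon^4GL_4(fu)-\varepsilon^6GBf$$
has coefficients in $\mathcal E_0$ and satisfies
$$L\,Tf=\varepsilon^6(Kf)\,u+O(\varepsilon^7). \tag{10}$$

Let $f_n$ be a real normalized eigenfunction of $K$ with eigenvalue $e_n$. We construct numbers $\zeta_j\in\mathbb C$, and polynomials $\Psi_J=f_nu+O(\varepsilon)$ in $\varepsilon$ with coefficients in $\mathcal E_0$, such that
$$(L-\Lambda_J)\Psi_J=O(\varepsilon^{7+J}). \tag{11}$$

By (10), we can take $\Psi_0=Tf_n$. Suppose that (11) holds, and let $R$ be the coefficient of $\varepsilon^{7+J}$ on its left side. For $f\in\mathcal G$ and $\zeta_J$ to be chosen, set
$$\Psi_{J+1}=\Psi_J+\varepsilon^{J+1}Tf-\varepsilon^{7+J}GR .$$
By (10) and Lemma 4,
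$$(L-\Lambda_{J+1})\Psi_{J+1}=\varepsilon^{7+J}\big(\langle R\rangle+(K-e_n)f-\zeta_Jf_n\big)u+O(\varepsilon^{8+J}).$$
Choose $\zeta_J=\int\langle R\rangle f_n\,d\sigma$. Then $\zeta_Jf_n-\langle R\rangle$ is a finite combination of the other eigenfunctions of $K$, so it equals $(K-e_n)f$ for some $f\in\mathcal G$. With this $f$, (11) holds for $J+1$.

### 5.4 From formal series to the spectrum

Fix a smooth cutoff $\chi(s,t)$ supported in a small neighbourhood of $(0,0)$ in the collar. We require $\chi=1$ near $(0,0)$ and $\partial_t\chi(s,0)=0$. Let $\Phi_J$ be the function on $\Omega$ that corresponds to $\chi(\varepsilon\sigma,\varepsilon^4\tau)\Psi_J$. It is smooth and satisfies the boundary condition, so it lies in the domain of $\mathcal L$. Moreover $\|\Phi_J\|\to1$.

The coefficients of $L$ are finite sums of polynomials in $(\varepsilon,\tau)$ times smooth functions of $(\varepsilon\sigma,\varepsilon^4\tau)$. By Taylor's formula, on the support of the cutoff, the coefficients of $L-\sum_{j<k}\varepsilon^jL_j$ are bounded by $\varepsilon^k$ times a polynomial in $|\sigma|$ and $\tau$. The derivatives of the cutoff are supported where $|\sigma|+\tau\ge1/(C\varepsilon)$. Since the elements of $\mathcal E$ decay rapidly with all their derivatives, (11) implies
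$$\|(\mathcal L-\Lambda_J)\Phi_J\|\le C_J\,\varepsilon^{7+J}.$$

The spectral theorem gives $\operatorname{dist}(\Lambda_J,\operatorname{spec}\mathcal L)=O(\varepsilon^{7+J})$. In particular $\operatorname{Im}\Lambda_J=O(\varepsilon^{7+J})$. But $\operatorname{Im}\Lambda_J$ is a polynomial in $\varepsilon$ of degree less than $7+J$, so it vanishes. Hence all the $\zeta_j$ are real. This proves Proposition B and completes the proof of the theorem. ∎

**Remark.** The series for $L$ is invariant under $(\varepsilon,\sigma)\mapsto(-\varepsilon,-\sigma)$. Applying this substitution to (11) shows that $\Lambda_J(-\varepsilon)$ also approximates $\lambda_n$ to order $\varepsilon^{7+J}$. So $\Lambda_J$ is even in $\varepsilon$, and only powers of $h^{1/4}$ occur in the theorem. This agrees with the WKB construction of [BHR1].
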